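\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\lis}{\mathsf{lis}}
\newcommand{\tp}{\mathtt{top}}
\newcommand{\PS}{\textsc{Patience Sorting}}
\newcommand{\Scan}{\textsc{Scan}}

\title{Longest Increasing Subsequence in Small Space without Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let a read-only sequence of $n$ integers and a parameter $\sqrt{n} \le s \le n$ be given.
Kiyomi, Ono, Otachi, Schweitzer, and Tarui proved that $O(s \log n)$ bits suffice to compute
the length of a longest increasing subsequence in $O(\frac{1}{s} \cdot n^{2} \log n)$ time,
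and the subsequence itself in $O(\frac{1}{s} \cdot n^{2} \log^{2} n)$ time.
We give a short, self-contained proof of both bounds.
Their divide-and-conquer reconstruction is replaced by the textbook traceback,
carried out $s$ positions at a time.
The resulting algorithm is also faster: it outputs the subsequence in
$O(\frac{1}{s} \cdot n^{2} \log n)$ time, using at most $4\lceil n/s \rceil$ left-to-right passes.
\end{abstract}


\section{Introduction}

The longest increasing subsequence problem (LIS) asks for a largest set of entries of an integer
sequence that increase strictly from left to right.
{\PS} solves it in $O(n \log n)$ time with $O(n \log n)$ bits~\cite{AD99,Fredman75}.
It distributes the entries over \emph{piles}, and then traces a solution back from the last pile to the first.

Kiyomi, Ono, Otachi, Schweitzer, and Tarui~\cite[Theorems~4.4 and~5.1]{KOOST} showed how to trade time for space.
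For $\sqrt{n} \le s \le n$ and with $O(s \log n)$ bits, they compute the optimal length in
$O(\frac{1}{s} \cdot n^{2} \log n)$ time and an optimal subsequence in
$O(\frac{1}{s} \cdot n^{2} \log^{2} n)$ time.
Their length algorithm jumps from one small pile to the next.
Most of the work goes into the subsequence.
They run a reversed copy of the algorithm, intersect a forward pile with a backward pile to locate
an element near the middle of a solution, and recurse on both sides,
switching to a separate algorithm once the solution is short.

\subparagraph{Our results}

We prove both bounds with a single subroutine, which computes a range of piles in one pass.
The proof rests on one property of the piles (Lemma~\ref{lem:top}) and two observations.
\begin{itemize}
  \item The smallest piles of all groups of $s$ consecutive piles have at most $n/s \le s$ elements
  \emph{in total}. So all of them can be kept, and afterwards any $s$ consecutive piles can be
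  recomputed in one pass.
  \item While the ordinary traceback crosses $s$ consecutive input positions, it visits at most $s$
  consecutive piles. So one pass supplies all that it needs there.
\end{itemize}
The reversed algorithm, the pile intersection, the splitting lemma, the base-case algorithm,
and the analysis of the recursion all become unnecessary.
The subsequence is found in $O(\frac{1}{s} \cdot n^{2} \log n)$ time, which saves a factor of $\log n$.
Unlike the reconstruction in~\cite{KOOST}, ours reads the input only from left to right.

For the length alone, the method remains that of Kiyomi et al.:
resuming {\PS} from a stored pile, and choosing this pile by averaging, are their ideas.
In that part we only shorten the argument.
The new step is the blockwise traceback from the retained piles.

\subparagraph{Related work}

The closest later work we know of is by Matsumoto and Kiyomi~\cite{MK26},
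who solve LIS in polynomial time with $o(\sqrt{n})$ bits.
They include a concise account of the length algorithm of~\cite{KOOST}.
Their fast reconstruction again intersects forward and backward piles and recurses,
in the style of Hirschberg~\cite{Hirschberg75}.
Liben-Nowell, Vee, and Zhu~\cite{LVZ06} output a solution of length $k$ in a constant number of passes
with $O(k^{1+\varepsilon})$ words, for any fixed $\varepsilon > 0$.

Two general techniques underlie our proof.
Barnes, Buss, Ruzzo, and Schieber~\cite{BBRS98} store regularly spaced levels of a breadth-first search,
chosen to have small total size.
Recomputing a dynamic program from checkpoints during the traceback is standard in sequence
alignment~\cite{GHS97,Newberg08}.
In our setting, the part between two checkpoints may contain $\Theta(n)$ elements and cannot be stored.
The second observation above removes this obstacle.


\section{Preliminaries}

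The input is a sequence $\tau = \seq{\tau(1), \dots, \tau(n)}$ of $n \ge 2$ integers, not necessarily distinct.
Increasing always means strictly increasing, and $\lis(\tau)$ is the maximum length of an increasing subsequence.

We use the model of~\cite{KOOST}: a RAM with read-only input and write-only output,
in which only the working memory is counted.
A \emph{word} has $O(\log n)$ bits and can hold a position or an entry.
A \emph{pass} reads the input once from left to right.
Our algorithms are deterministic and access the input only through passes,
so they also work in the multi-pass and sequential access models of~\cite{KOOST}.

Throughout, $s$ is an integer with $\sqrt{n} \le s \le n$. We put
\[
  m = \lceil n/s \rceil
  \qquad\text{and}\qquad
  I_{j} = \{(j-1)s+1, \dots, js\} \quad (1 \le j \le m).
\]
These intervals cover $\{1, \dots, n\}$. Note that $m \le s$ and $m \le 2n/s$.


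\section{\PS}

The \emph{rank} $r(x)$ of a position $x$ is the maximum length of an increasing subsequence ending at $x$,
so that $\lis(\tau) = \max_{x} r(x)$.
We add a dummy position $0$ with $\tau(0) = -\infty$ and $r(0) = 0$.
For $k \ge 0$, the $k$th \emph{pile} is the possibly empty set $P_{k} = \{x : r(x) = k\}$.
These are the piles that {\PS} builds~\cite{BL06}, but we will use only the definition just given.

Let $\tp_{k}(x)$ be the entry at the last position of $P_{k}$ before $x$,
or $+\infty$ if there is no such position.
The following lemma is the usual invariant of {\PS}, written as an equivalence.

\begin{lemma}
\label{lem:top}
For $0 \le x \le n$ and $k \ge 0$, we have $r(x) > k$ if and only if $\tp_{k}(x) < \tau(x)$.
\end{lemma}
\begin{proof}
By the definition of rank,
\begin{equation}
\label{eq:extend}
  y < x \ \text{ and } \ \tau(y) < \tau(x) \quad\Longrightarrow\quad r(y) < r(x).
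\end{equation}
This gives the ``if'' direction. It also shows that the entries of a pile never increase from left to right.

Now let $r(x) > k$. Take a longest increasing subsequence ending at $x$ and prepend position $0$.
By~\eqref{eq:extend}, the ranks along it are exactly $0, 1, \dots, r(x)$.
Hence some $y \in P_{k}$ has $y < x$ and $\tau(y) < \tau(x)$,
and so $\tp_{k}(x) \le \tau(y) < \tau(x)$.
\end{proof}


\section{An algorithm for computing the length}

Algorithm~\ref{alg:scan} maintains the tops of the piles $P_{c}, \dots, P_{d}$ and of no others.
It needs $P_{c}$ in memory, as a sorted list of positions.
The triples it reports are handed to the caller one at a time.

\begin{algorithm}[ht]
  \caption{$\Scan(c,d)$, for a stored pile $P_{c}$}
  \label{alg:scan}
  \begin{algorithmic}[1]
    \State set $t[k] := +\infty$ for $c \le k \le d$
    \For{$x = 0$ \textbf{to} $n$}
      \If{$x \in P_{c}$} \label{line:member}
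        \State set $t[c] := \tau(x)$
      \ElsIf{$t[c] < \tau(x) \le t[d]$} \label{line:test}
        \State find by binary search the least $k \in \{c+1, \dots, d\}$ with $\tau(x) \le t[k]$ \label{line:search}
        \State set $t[k] := \tau(x)$ and \textbf{report} $(x, \tau(x), k)$
      \EndIf
    \EndFor
  \end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:scan}
Let $P_{c}$ be stored and $c < d \le c + 3s$.
Then $\Scan(c,d)$ reports exactly the triples $(x, \tau(x), r(x))$ with $c < r(x) \le d$,
in increasing order of $x$.
It takes one pass, $O(n \log n)$ time, and $O(s)$ additional words.
\end{lemma}
\begin{proof}
We show by induction that iteration $x$ starts with $t[k] = \tp_{k}(x)$ for $c \le k \le d$.
This is clear for $x = 0$.
If it holds for $x$, then by Lemma~\ref{lem:top} the comparison $t[k] < \tau(x)$ is true exactly for $k < r(x)$.
So the test in Line~\ref{line:test} means $c < r(x) \le d$,
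and the binary search in Line~\ref{line:search} is valid and returns $r(x)$.
Thus the iteration writes $\tau(x)$ to $t[r(x)]$ if $c \le r(x) \le d$, and writes nothing otherwise.
This preserves the invariant.

Line~\ref{line:member} takes constant time with a pointer moving along $P_{c}$,
and the array $t$ has at most $3s+1$ cells. The bounds follow.
\end{proof}

Algorithm~\ref{alg:length} uses {\Scan} to find and keep a smallest pile with index in each $I_{j}$.
Empty piles need no special treatment.

\begin{algorithm}[ht]
  \caption{Computing $\lis(\tau)$ and the piles $P_{c_{0}}, \dots, P_{c_{m}}$}
  \label{alg:length}
  \begin{algorithmic}[1]
    \State set $c_{0} := 0$ and store $P_{0} = \{0\}$
    \For{$j = 1$ \textbf{to} $m$}
      \State run $\Scan(c_{j-1}, js)$ to count $|P_{k}|$ for all $k \in I_{j}$
      \State let $c_{j}$ be an index $k \in I_{j}$ that minimizes $|P_{k}|$
      \State run $\Scan(c_{j-1}, c_{j})$ to store $P_{c_{j}}$
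    \EndFor
    \State \Return the largest rank reported by any of the scans
  \end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:length}
For $\sqrt{n} \le s \le n$, Algorithm~\ref{alg:length} computes $\lis(\tau)$
in $2\lceil n/s \rceil$ passes and $O(\frac{1}{s} \cdot n^{2} \log n)$ time,
using $O(s \log n)$ bits, all stored piles included.
\end{theorem}
\begin{proof}
By construction,
\begin{equation}
\label{eq:spacing}
  (j-1)s < c_{j} \le js \qquad (0 \le j \le m).
\end{equation}
So Lemma~\ref{lem:scan} applies to each of the $2m$ scans, which gives the time bound.
The first scan of round $j$ reports every position whose rank is in $I_{j}$.
Hence the counts are correct, and the value returned is $\lis(\tau)$.
A smallest pile is no larger than the average, and the piles are disjoint, so
\[
  \sum_{j=1}^{m} |P_{c_{j}}|
  \;\le\; \sum_{j=1}^{m} \frac{1}{s} \sum_{k \in I_{j}} |P_{k}|
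  \;=\; \frac{n}{s} \;\le\; s.
\]
The indices $c_{j}$ and the starting addresses of the lists take $O(m) = O(s)$ words.
The $s$ counters and the workspace of {\Scan} are reused in every round.
\end{proof}


\section{An algorithm for finding a longest increasing subsequence}

We now show that $2m$ further passes produce the subsequence itself.

\begin{theorem}
\label{thm:subsequence}
For $\sqrt{n} \le s \le n$, a longest increasing subsequence of $\tau$ can be output in input order
in at most $4\lceil n/s \rceil$ passes and $O(\frac{1}{s} \cdot n^{2} \log n)$ time,
using $O(s \log n)$ bits.
\end{theorem}

\begin{corollary}
With $O(\sqrt{n} \log n)$ bits, LIS can be solved in $O(n^{1.5} \log n)$ time.
\end{corollary}

\subsection{The traceback}

If all ranks were available, we could use the standard \emph{traceback} (see~\cite{AD99}):
\begin{quote}
Set $k := \lis(\tau)$. For $x = n, n-1, \dots, 1$: if $r(x) = k$, select $x$ and decrease $k$ by one.
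\end{quote}

\begin{lemma}
\label{lem:traceback}
The selected positions form a longest increasing subsequence of $\tau$.
\end{lemma}
\begin{proof}
The first position selected is the last one of $P_{\lis(\tau)}$.
Suppose that a position $x$ of rank $k+1 \ge 2$ has just been selected.
Lemma~\ref{lem:top} gives $\tp_{k}(x) < \tau(x)$.
In particular, $P_{k}$ has a position before $x$.
The last such position is selected next, and its entry $\tp_{k}(x)$ is smaller than $\tau(x)$.
So we obtain one position of each rank $\lis(\tau), \dots, 1$, with decreasing entries.
\end{proof}

For example, $\tau = \seq{3,1,4,1,5,9,2,6,5}$ has the ranks $1,1,2,1,3,4,2,4,3$.
The traceback selects the positions $8, 5, 3, 2$, which give $\seq{1,4,5,6}$.

\subsection{A key lemma}

Call the set of input positions in $I_{j}$ the $j$th \emph{block}.
Let $k_{j}$ be the value of the counter $k$ when the traceback enters this block,
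and let $S_{j}$ be the list of entries it selects there, in input order.
Then $k_{m} = \lis(\tau)$ and $k_{j-1} = k_{j} - |S_{j}|$ for $j \ge 2$.

\begin{lemma}
\label{lem:block}
Given $j$, $k_{j}$, and the piles stored by Algorithm~\ref{alg:length},
the list $S_{j}$ can be computed with at most one pass, $O(n \log n)$ time, and $O(s)$ words.
\end{lemma}
\begin{proof}
If $k_{j} = 0$, then $S_{j}$ is empty. Let $k_{j} \ge 1$.
The block has at most $s$ positions, and those selected have the ranks $k_{j}, k_{j}-1, \dots$ in turn.
So every selected position $x$ of the block satisfies
\[
  \max\{0, k_{j} - s\} < r(x) \le k_{j}.
\]
Put $i = \max\{0, \lfloor k_{j}/s \rfloor - 1\}$. By~\eqref{eq:spacing},
\[
  c_{i} \le is \le \max\{0, k_{j} - s\}
  \qquad\text{and}\qquad
  k_{j} < (i+2)s < c_{i} + 3s.
\]
Hence Lemma~\ref{lem:scan} applies to $\Scan(c_{i}, k_{j})$,
and this scan reports all selected positions of the block.
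Run it, and keep only the at most $s$ triples whose position is in $I_{j}$.
Then run the traceback on these triples, from last to first, starting with $k = k_{j}$.
Skipping positions that would not be selected does not affect the traceback, so this yields $S_{j}$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:subsequence}]
The algorithm has three steps.
\begin{enumerate}
  \item Run Algorithm~\ref{alg:length}, keep its piles, and set $k_{m} := \lis(\tau)$.
  \item For $j = m, \dots, 2$, compute $S_{j}$ by Lemma~\ref{lem:block},
  record $k_{j-1} := k_{j} - |S_{j}|$, and discard $S_{j}$.
  \item For $j = 1, \dots, m$, compute $S_{j}$ by Lemma~\ref{lem:block}, output it, and discard it.
\end{enumerate}
The output is a longest increasing subsequence by Lemma~\ref{lem:traceback}.
There are at most $4m$ passes, each taking $O(n \log n)$ time.
Beyond the $O(s)$ words of Theorem~\ref{thm:length} and Lemma~\ref{lem:block},
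we store only the $m \le s$ numbers $k_{j}$.
\end{proof}


\section{Concluding remarks}

A closer count improves Theorem~\ref{thm:length} as well.
{\Scan} spends constant time on each position that it does not report.
By~\eqref{eq:spacing}, Algorithm~\ref{alg:length} reports a position with rank in $I_{j}$
only in rounds $j$ and $j+1$, and thus at most four times.
The length is therefore computed in $O(n^{2}/s + n \log n)$ time.
This count does not extend to the traceback, where many blocks may call for the same piles.
We leave open whether the subsequence can be found within the same bound.

Kiyomi et al.\ complement their tradeoff with an output-sensitive variant and with a lower bound;
we have not revisited either.
The lower bound says that a sequential access algorithm using $b$ bits needs $\Omega(n^{2}/b)$
time~\cite[Theorem~6.2]{KOOST}.
For finding a subsequence, Theorem~\ref{thm:subsequence} narrows the gap to this bound
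from a factor of $\log^{3} n$ to a factor of $\log^{2} n$.


\end{document}
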